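\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\RH}{\mathcal R_H}
\newcommand{\RN}{\mathcal R_\nu}
\newcommand{\GH}{\Gamma_{\rm heavy}}
\newcommand{\GI}{\Gamma_{\rm inv}}
\newcommand{\GB}{\Gamma_{b\bar b}}
\begin{document}

\begin{center}
\textbf{\large Non-conventional LSP sneutrino decays in all three generations}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
With bilinear R-parity violation (BRpV), a sneutrino LSP decays into bottom quarks and also into heavy standard model pairs, neutrinos and leptons of different flavor. The latter modes were thought to dominate for at most one generation if BRpV alone generates neutrino masses. We remove this restriction. A linear relation between the bottom, top and invisible amplitudes gives an optimal upper bound on the ratio of the $b\bar b$ width to the non-conventional ones, independent of all BRpV parameters. For sneutrinos above 300~GeV, TeV-scale gauginos and $m_A\gtrsim|\mu|\tan\beta$ the bound is below one, so the non-conventional modes exceed $b\bar b$ for every generation and both CP states. BRpV alone reproduces the oscillation data in this region, for either mass ordering. We also give a condition, which can be met at smaller $m_A$, under which the data force the heavy pairs by themselves to exceed $b\bar b$ for at least two generations, and allow it for all three.
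\end{abstract}

\section{Introduction}

The way supersymmetry would appear at the large hadron collider (LHC) depends on the fate of the lightest supersymmetric particle (LSP). If R-parity is broken the LSP decays, and its branching ratios decide which searches are sensitive to it~\cite{Barbier}. Bilinear R-parity violation (BRpV) is an economical way for this to happen. It conserves baryon number, and the few parameters that make the LSP unstable also generate neutrino masses~\cite{Hirsch,Diaz}. Recent fits reproduce the oscillation data for both mass orderings~\cite{Choudhury}.

An unstable LSP may be a sneutrino. Its invisible decays were considered in~\cite{deCampos}. Grossman and Haber~\cite{GH} noted that mixing with the Higgs bosons favors the heaviest accessible pairs, and the resulting couplings to $WW$, $ZZ$ and $t\bar t$ were applied to resonant production in~\cite{BEM}. Analytic expressions for BRpV vertices can be found in~\cite{Chun}. Once neutrino data were imposed, however, $b\bar b$ was found to be the leading mode for all generations~\cite{AHP}. Light sneutrinos with mainly invisible or leptonic decays do occur in the $\mu\nu$SSM~\cite{Ghosh}, but there right-handed neutrinos take part in neutrino mass generation.

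The closest work to ours is that of Aristizabal Sierra, Restrepo and Spinner~\cite{ARS}. They studied the ``non-conventional'' modes of the CP-even sneutrino: heavy standard model (SM) pairs, $\nu\nu$, and $l_il_k$ with $i\neq k$. From a scan with pseudoscalar Higgs mass $m_A\le1$~TeV they found that these modes exceed $b\bar b$ when the bilinear parameter $\epsilon_i$ is much smaller than the sneutrino vacuum expectation value (vev) $v_i$. Neutrino data permit this for one generation only. They concluded that seeing two sneutrino flavors decay in this way would exclude BRpV as the sole origin of neutrino masses.

In this paper we show that the non-conventional modes can dominate for all three generations with no other source of neutrino mass, even when $|\epsilon_i|\gg|v_i|$ for every $i$. The reason is that a sneutrino couples to bottom quarks only through its $H_d$ component, which is small when $H_d$ is heavy, whereas its $H_u$ component does not decouple. This regime has become more relevant as LHC searches have pushed $m_A$ upward~\cite{ATLAS}. We obtain two results. The first, eq.~(\ref{eq:main}), is the exact maximum of the $b\bar b$ to non-conventional ratio over all BRpV parameters. It gives a necessary and sufficient condition for the non-conventional modes to dominate whatever those parameters are. The second, eq.~(\ref{eq:second}), adds neutrino data and reverses the counting of~\cite{ARS}: where it applies, it is $b\bar b$ that can dominate for at most one generation.

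Section~\ref{sec:model} describes the model and section~\ref{sec:mix} the mixings. Section~\ref{sec:decays} contains the couplings, the widths, the neutrino constraints and the two results. We conclude in section~\ref{sec:concl}. The analysis is analytic, and all numbers follow by substitution in the formulas shown.

\section{Bilinear R-parity violation}
\label{sec:model}

We use the model and conventions of~\cite{ARS}. The superpotential consists of the MSSM Yukawa couplings and $(-\mu\hat H_d+\epsilon_i\hat L_i)\hat H_u$. There is no soft flavor mixing. To first order in BRpV the potential of the neutral scalars is
\begin{align}
V={}&(m_{H_d}^2+\mu^2)|H_d|^2+(m_{H_u}^2+\mu^2)|H_u|^2+m_{L_i}^2|\tilde L_i|^2\nonumber\\
&+\frac{g_Z^2}{8}\big(|H_u|^2-|H_d|^2-|\tilde L_i|^2\big)^2+\frac{\Delta}{2v_u^2}|H_u|^4\nonumber\\
&+\big(-\mu\epsilon_iH_d^*\tilde L_i-B\mu H_dH_u+B_i\epsilon_i\tilde L_iH_u+{\rm H.c.}\big)\,,
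\label{eq:V}
\end{align}
with $g_Z^2=g^2+g'^2$ and $i$ summed. We write $H_{d,u}=(v_{d,u}+\sigma_{d,u}+i\varphi_{d,u})/\sqrt2$ and $\langle\tilde L_i\rangle=v_i/\sqrt2$, where $v_d=vc_\beta$, $v_u=vs_\beta$ and $v=246$~GeV. The term in $\Delta$ is the leading top-stop correction, and we fix it from $m_h=125$~GeV. Decays are otherwise computed at tree level, as in~\cite{ARS}.

The R-parity conserving parameters are real, while $\epsilon_i$ and $v_i$ may be complex. We denote by $m$ the mass of the sneutrino under discussion and suppress the generation index on functions of $m$. The decay formulas do not require the three masses to be equal.

Introduce the dimensionless flavor vectors
\begin{equation}
x_i=\frac{v_i^*}{v_d}\,,\qquad \eta_i=x_i+\frac{\epsilon_i}{\mu}=\frac{\Lambda_i}{\mu v_d}\,,
\label{eq:xeta}
\end{equation}
where $\Lambda_i$ is the usual alignment vector. Following~\cite{GH} we remove the sneutrino vevs by the rotation
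\begin{equation}
H_d=H_d'-\sum_ix_i\tilde L_i'\,,\qquad \tilde L_i=\tilde L_i'+x_i^*H_d'\,,
\label{eq:rot}
\end{equation}
which leaves the quartic terms unchanged. The MSSM minimization condition and the sneutrino mass read
\begin{equation*}
m_{H_d}^2+\mu^2+\tfrac12M_Z^2c_{2\beta}=m_A^2s_\beta^2\,,\qquad m_{L_i}^2+\tfrac12M_Z^2c_{2\beta}=m^2\,.
\end{equation*}
The coefficient of $H_d'^*\tilde L_i'$ in $V$ is therefore $-\Omega_i$, with
\begin{equation}
\Omega_i=\mu\epsilon_i+(m_A^2s_\beta^2-m^2)x_i=Kx_i+\mu^2\eta_i\,,\qquad K\equiv m_A^2s_\beta^2-m^2-\mu^2\,.
\label{eq:Omega}
\end{equation}
Since $\tilde L_i'$ has no vev, the coefficient of $H_u\tilde L_i'$ must be $\Omega_i/t_\beta$. Lepton number is thus broken in the potential by a single term per generation,
\begin{equation}
V\supset-\frac{\Omega_i}{s_\beta}\,(s_\beta H_d'^*-c_\beta H_u)\,\tilde L_i'+{\rm H.c.}
\label{eq:single}
\end{equation}
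We choose the phase of $\hat L_i$ so that $\Omega_i$ is real, and set $\tilde L_i'=(\tilde\nu_i^R+i\tilde\nu_i^I)/\sqrt2$. We assume $K\neq0$, so that $(\Omega_i,\eta_i)$ can replace $(\epsilon_i,v_i)$ as independent parameters.

\section{R-parity violating mixings}
\label{sec:mix}

\subsection{Neutralino-neutrino and chargino-lepton mixings}

We take the fermion mixings from~\cite{Hirsch,ARS} and express them through $\eta_i$. The tree-level neutrino mass matrix is $a_0\eta_i\eta_j$, where
\begin{equation}
a_0=\frac{(g^2M_1+g'^2M_2)\mu^2v_d^2}{4\det\bm M_{\chi^0}}=-\frac{M_Z^2c_\beta^2}{M_{\rm eff}}\,,\qquad
M_{\rm eff}=\frac{M_1M_2}{c_W^2M_1+s_W^2M_2}-\frac{M_Z^2s_{2\beta}}{\mu}\,.
\end{equation}
The bino and neutral wino fields contain $\nu_k$ with coefficients $(-g'M_2,\,gM_1)\,\mu\Lambda_k/(2\det\bm M_{\chi^0})$. Hence
\begin{equation}
g\tilde W^3-g'\tilde B\supset\frac{2a_0}{v_d}\sum_k\eta_k\nu_k\,.
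\label{eq:zino}
\end{equation}
For the charged higgsino,
\begin{equation}
\tilde H_d^-\supset\sum_k\xi_kl_k\,,\qquad \xi_k=\frac{\epsilon_k}{\mu}+\frac{M_W^2s_{2\beta}}{M_2\mu-M_W^2s_{2\beta}}\,\eta_k\,.
\label{eq:xi}
\end{equation}
The mixing of right-handed leptons is neglected, as in~\cite{ARS}.

\subsection{Neutral scalar mass matrices and mixings}

In the basis $(\sigma_d',\sigma_u)$ the CP-even Higgs mass matrix is
\begin{equation}
\bm M^2=\begin{pmatrix}m_A^2s_\beta^2+M_Z^2c_\beta^2&-(m_A^2+M_Z^2)s_\beta c_\beta\\
-(m_A^2+M_Z^2)s_\beta c_\beta&m_A^2c_\beta^2+M_Z^2s_\beta^2+\Delta\end{pmatrix},
\end{equation}
with light eigenvector $\bm e=(-s_\alpha,c_\alpha)$. Define $\bm n=(s_\beta,-c_\beta)$, $X=-M_Z^2c_{2\beta}$ and
\begin{align}
D&=\det(\bm M^2-m^2)=(m_h^2-m^2)(m_H^2-m^2)\nonumber\\
&=m_A^2(M_Z^2c_{2\beta}^2+\Delta s_\beta^2-m^2)+m^4-m^2(M_Z^2+\Delta)+M_Z^2\Delta c_\beta^2\,.
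\label{eq:D}
\end{align}
We stay away from the poles $m=m_h,m_H,m_A$. By eq.~(\ref{eq:single}), the Higgs components $\bm r$ of the CP-even sneutrino obey $(\bm M^2-m^2)\bm r=(\Omega_i/s_\beta)\bm n$, so that
\begin{equation}
r_d=\frac{\Delta+X-m^2}{D}\,\Omega_i\,,\qquad r_u=\frac{m^2+X}{t_\beta D}\,\Omega_i\,.
\label{eq:r}
\end{equation}
By orthogonality, $h^0$ contains $\tilde\nu_i^R$ with coefficient $-\bm e\cdot\bm r$. The CP-odd sneutrino mixes only with $A^0=s_\beta\varphi_d'+c_\beta\varphi_u$, through the angle
\begin{equation}
\theta=\frac{\Omega_i}{s_\beta(m_A^2-m^2)}\,.
\end{equation}

Two properties of $\bm M^2$ will be needed:
\begin{equation}
s_\beta^2(\Delta+2X)\ge m_h^2+X\,,\qquad
|s_{\beta-\alpha}c_{\beta-\alpha}|\,(m_H^2-m_h^2)=s_\beta c_\beta(\Delta+2X)\,.
\label{eq:higgs}
\end{equation}
The first says that $m_h^2$ does not exceed $M_Z^2c_{2\beta}^2+\Delta s_\beta^2$, the diagonal element along $(c_\beta,s_\beta)$. The second is the matrix element between that direction and $\bm n$.

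\section{Sneutrino decays}
\label{sec:decays}

We assume that final states with $H^0$, $A^0$ or $H^\pm$ are closed. The three generations are taken to be close enough in mass for each to decay through BRpV, but split by more than their widths and their mutual BRpV mixing, so that flavor labels the mass eigenstates.

\subsection{Relevant Lagrangians}

In two-component notation the quark couplings are
\begin{equation}
-\mathcal L=\frac{m_b}{v}(\kappa_b^R\tilde\nu_i^R+i\kappa_b^I\tilde\nu_i^I)\,bb^c
+\frac{m_t}{v}(\kappa_t^R\tilde\nu_i^R-i\kappa_t^I\tilde\nu_i^I)\,tt^c+{\rm H.c.}
\end{equation}
The top couples to $H_u$, which gives
\begin{equation}
\kappa_t^R=\frac{r_u}{s_\beta}=\frac{c_\beta(m^2+X)}{s_\beta^2D}\,\Omega_i\,,\qquad
\kappa_t^I=-\frac{\theta}{t_\beta}=\frac{c_\beta\,\Omega_i}{s_\beta^2(m^2-m_A^2)}\,.
\label{eq:kt}
\end{equation}
The bottom couples to the unrotated $H_d$. By eq.~(\ref{eq:rot}), $c_\beta\kappa_b^R=r_d-x_i$ and $c_\beta\kappa_b^I=s_\beta\theta-x_i$. Inserting eq.~(\ref{eq:Omega}),
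\begin{equation}
c_\beta\kappa_b^R=\frac{Nx_i-\mu^2(m^2-\Delta-X)\eta_i}{D}\,,\qquad
c_\beta\kappa_b^I=\frac{(m_A^2c_\beta^2+\mu^2)x_i-\mu^2\eta_i}{m^2-m_A^2}\,,
\label{eq:kb}
\end{equation}
where, using eq.~(\ref{eq:D}),
\begin{align}
N&\equiv K(\Delta+X-m^2)-D\nonumber\\
&=c_\beta^2\big[m_A^2(m^2+X)+M_Z^2(2m^2-\Delta)\big]+\mu^2(m^2-\Delta-X)\,.
\label{eq:N}
\end{align}
In both numerators $m_A^2$ comes with a factor $c_\beta^2$: for a heavy $H_d$ the mixing cancels most of the coupling induced by the rotation.

If we instead eliminate $x_i=(\Omega_i-\mu^2\eta_i)/K$, we find for each CP state
\begin{equation}
\kappa_b=\rho\,\kappa_t+\frac{\mu^2}{c_\beta K}\,\eta_i\,,\qquad
\rho^R=\frac{t_\beta^2N}{K(m^2+X)}\,,\quad \rho^I=\frac{m_A^2s_\beta^2+\mu^2t_\beta^2}{K}\,.
\label{eq:sum}
\end{equation}
The coefficients in this relation contain no BRpV parameter.

The kinetic terms give the $\tilde\nu^RVV$ coupling ($V=W,Z$), in units of the SM Higgs coupling. They also give the $\tilde\nu^IZh^0$ coupling, normalized so that the $A^0Zh^0$ one is $c_{\beta-\alpha}$:
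\begin{align}
\kappa_V&=c_\beta r_d+s_\beta r_u=\frac{s_\beta^2(\Delta+2X)}{m^2+X}\,\kappa_t^R\,,\nonumber\\
\kappa_{Zh}&=\theta\,\bm e\cdot\bm n-\bm e\cdot\bm r=t_\beta c_{\beta-\alpha}\frac{m_A^2-m_h^2}{m^2-m_h^2}\,\kappa_t^I\,.
\label{eq:kV}
\end{align}
The CP-even cubic terms of the potential are
\begin{equation*}
\frac{M_Z^2}{2v}(s_\beta\sigma_u-c_\beta\sigma_d')\big[\sigma_u^2-\sigma_d'^2-(\tilde\nu_i^R)^2\big]+\frac{\Delta}{2vs_\beta}\sigma_u^3\,.
\end{equation*}
In the mass basis they contain $\frac12g_{hh}\tilde\nu_i^Rh^0h^0$, with
\begin{equation}
g_{hh}=\frac{M_Z^2}{v}\big[c_{2\alpha}(s_\beta r_u-c_\beta r_d)+4s_{\alpha+\beta}c_\alpha r_u\big]+\frac{3\Delta c_\alpha^2}{vs_\beta}\,r_u\,.
\end{equation}
Finally, the gaugino vertex and eq.~(\ref{eq:zino}) give
\begin{equation}
-\mathcal L=\frac{a_0}{v_d}(\tilde\nu_i^R-i\tilde\nu_i^I)\,\nu_i\sum_k\eta_k\nu_k+{\rm H.c.}
\end{equation}

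\subsection{Partial decay widths}

Let $\Gamma_0=m/(8\pi v^2)$. We sum over charge conjugate final states and neutrino flavors, and neglect light fermion masses in the phase space. For either CP state,
\begin{align}
\GB&=3\Gamma_0m_b^2|\kappa_b|^2\,,&
\Gamma_{t\bar t}&=3\Gamma_0m_t^2\kappa_t^2f_t\,,\nonumber\\
\Gamma_{l_k\bar l_k}&=\Gamma_0m_{l_k}^2\big|\kappa_b-\delta_{ik}\xi_i/c_\beta\big|^2\,,&
\Gamma_{l_il_k}&=\Gamma_0m_{l_i}^2|\xi_k|^2/c_\beta^2\quad(k\neq i)\,,\nonumber\\
\GI&=\Gamma_0\frac{a_0^2}{c_\beta^2}\big(|\bm\eta|^2+|\eta_i|^2\big)\,,
\label{eq:wf}
\end{align}
with $f_t^R=(1-4m_t^2/m^2)^{3/2}$ and $f_t^I=(1-4m_t^2/m^2)^{1/2}$. The bosonic widths are
\begin{equation}
\Gamma_{VV}^R=\frac{\delta_V}{4}\Gamma_0m^2\kappa_V^2f_V\,,\qquad
\Gamma_{hh}^R=\frac{g_{hh}^2}{32\pi m}\sqrt{1-\frac{4m_h^2}{m^2}}\,,\qquad
\Gamma_{Zh}^I=\frac12\Gamma_0m^2\kappa_{Zh}^2f_{Zh}\,.
\label{eq:wb}
\end{equation}
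Here $\delta_{W,Z}=2,1$ and, with $w=M_V^2/m^2$,
\begin{equation*}
f_V=\sqrt{1-4w}\,(1-4w+12w^2)\,,\qquad
f_{Zh}=\prod_\pm\Big[1-\frac{(m_h\pm M_Z)^2}{m^2}\Big]^{3/2}.
\end{equation*}

We call $\GH$ the sum of the open channels among $t\bar t$, $WW$, $ZZ$, $h^0h^0$ for $\tilde\nu^R$, and among $t\bar t$, $Zh^0$ for $\tilde\nu^I$. We assume that at least one is open. All these widths are proportional to $\Omega_i^2$, so their ratios, and $\GH/\kappa_t^2$, are independent of the BRpV parameters.

\subsection{Constraints on BRpV parameters from neutrino data}
\label{sec:nu}

Take first a common slepton mass and neglect the charged lepton Yukawa couplings in the loops. Lepton flavor $U(3)$ is then broken only by $\bm\eta$ and $\bm x$. At second order in BRpV the neutrino mass matrix must therefore have the familiar two-vector form~\cite{Diaz}
\begin{equation}
\bm m_\nu=a\,\bm\eta\bm\eta^T+a'(\bm\eta\bm x^T+\bm x\bm\eta^T)+a''\bm x\bm x^T
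=a\,\hat{\bm\eta}\hat{\bm\eta}^T+d\,\bm x\bm x^T\,,
\label{eq:mnu}
\end{equation}
where $\hat{\bm\eta}=\bm\eta+(a'/a)\bm x$ and $d=a''-a'^2/a$. The coefficients $a-a_0$, $a'$ and $a''$ start at one loop, so $d=a''$ at that order.

There are two contributions to $a''$. One is the bottom-sbottom loop used in~\cite{ARS}. For sbottoms of similar mass it is
\begin{equation}
|a''_b|\simeq\frac{3m_b^4\,|A_b-\mu t_\beta|}{4\pi^2v_d^2m_{\tilde b}^2}\,.
\end{equation}
The other is the sneutrino-neutralino loop~\cite{GH,DL,GR}. Setting $\Omega_i=Kx_i$ in eq.~(3.6) of~\cite{GR} and writing it as a Euclidean integral gives, up to an overall sign,
\begin{equation}
a''_{\tilde\nu}=\frac{K^2}{64\pi^2s_\beta^2}\sum_{\chi}G_\chi^2m_\chi\int_0^\infty\frac{q^2\,dq^2\;P(q^2)}{(q^2+m_\chi^2)(q^2+m^2)^2}\,.
\end{equation}
Here $G_\chi$ is the coefficient of the neutralino $\chi$ in $g\tilde W^3-g'\tilde B$, and
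\begin{equation}
P=\bm n^T(q^2+\bm M^2)^{-1}\bm n-\frac1{q^2+m_A^2}
=-\frac{c_\beta^2\big[M_Z^2\Delta+(4s_\beta^2M_Z^2+\Delta)q^2\big]}{(q^2+m_h^2)(q^2+m_H^2)(q^2+m_A^2)}\,.
\end{equation}
The case $\Delta=0$ of this expression appears in~\cite{GR}.

The function $P$ has a fixed sign. Thus $a''_{\tilde\nu}\ne0$ for gaugino masses of equal sign and small gaugino-higgsino mixing, and it remains finite as $m_A\to\infty$. The coefficient $d$ can vanish only by an accidental cancellation. Such a cancellation is undone by changing $A_b$, which enters none of the widths, so we take $d\neq0$.

For an upper bound, note that $|P|\le c_\beta^2(4s_\beta^2M_Z^2+\Delta)/m_A^4$. With $M_1=M_2=M$, $y=m^2/M^2$ and gaugino-higgsino mixing neglected,
\begin{equation}
\left|\frac{a''_{\tilde\nu}}{a_0}\right|\le\frac{g_Z^2}{64\pi^2}\Big(4+\frac{\Delta}{s_\beta^2M_Z^2}\Big)\frac{K^2}{m_A^4}\,\frac{y-1-\ln y}{(1-y)^2}\,.
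\label{eq:loop}
\end{equation}

We can now list all fits to the data, using the construction of Casas and Ibarra~\cite{CI}. The matrix~(\ref{eq:mnu}) has rank two. The massive states are $\nu_2$ and $\nu_p$, with $p=3$ for normal and $p=1$ for inverted ordering. Let $\bm w_k=\sqrt{m_{\nu_k}}\,\bm U_k^*$, where $\bm U_k$ is the $k$th column of the leptonic mixing matrix. The data require $\bm m_\nu=\bm w_p\bm w_p^T+\bm w_2\bm w_2^T$. Two such decompositions of a rank-two matrix differ by a complex orthogonal transformation. Up to signs, the solutions are therefore
\begin{equation}
\sqrt a\,\hat{\bm\eta}=\cos z\;\bm w_p+\sin z\;\bm w_2\,,\qquad
\sqrt d\,\bm x=-\sin z\;\bm w_p+\cos z\;\bm w_2\,,
\label{eq:fit}
\end{equation}
with $z$ complex. They exist for either ordering and any CP phase, and they determine $\epsilon_i$ and $v_i$ through eq.~(\ref{eq:xeta}).

These fits survive a sufficiently small breaking of $U(3)$ by slepton masses or by the loops with charged lepton Yukawa couplings. Indeed, at fixed $z$, use eq.~(\ref{eq:fit}) to map the six oscillation parameters to $(\bm\eta,\bm x)$, and then recompute them from the corrected mass matrix. This smooth map is the identity when the breaking vanishes, so by the implicit function theorem it still reaches the measured values.

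Every solution~(\ref{eq:fit}) obeys two inequalities. Let $m_>$ and $m_<$ be the two nonzero masses and $S=|\cos z|^2+|\sin z|^2$. Since $\bm w_p$ and $\bm w_2$ are orthogonal, $|a||\hat{\bm\eta}|^2\le m_>S$ and $|d||\bm x|^2\ge m_<S$. Hence
\begin{equation}
|\bm\eta|\le T|\bm x|\,,\qquad T=\sqrt{\frac{m_>|d|}{m_<|a|}}+\Big|\frac{a'}{a}\Big|\,.
\label{eq:T}
\end{equation}
At leading order in the loop expansion, $T$ equals $T_0=(m_>|a''|/m_<|a_0|)^{1/2}$.

Next, $\sum_kU_{k0}x_k=0$, where $0$ labels the massless state. For distinct $i,j,k$ the Cauchy-Schwarz inequality gives $|U_{k0}x_k|^2\le(1-|U_{k0}|^2)(|x_i|^2+|x_j|^2)$, and so
\begin{equation}
|x_i|^2+|x_j|^2\ge U_{\min}^2|\bm x|^2\,,\qquad U_{\min}=\min_k|U_{k0}|\,.
\label{eq:two}
\end{equation}

The $3\sigma$ ranges of~\cite{NuFit} lie within $0.275\le s_{12}^2\le0.345$, $0.430\le s_{23}^2\le0.597$ and $0.0202\le s_{13}^2\le0.0241$. For any CP phase they imply $|U_{k2}|>0.44$ for all $k$. For normal ordering $U_{\min}>0.23$ and $m_>/m_<<6.2$. For inverted ordering $U_{\min}>0.14$ and $m_>/m_<<1.02$.

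\subsection{LSP sneutrino phenomenology}

We first leave neutrino data aside. Define
\begin{equation}
\RH=\frac{3\Gamma_0m_b^2\rho^2}{\GH/\kappa_t^2}\,,\qquad
\RN=\frac32\left(\frac{m_bM_{\rm eff}}{M_Z^2}\,\frac{\mu^2}{c_\beta^2K}\right)^2,\qquad
\mathcal R=\RH+\RN\,.
\label{eq:R}
\end{equation}
These depend only on R-parity conserving parameters. Since $|\bm\eta|\ge|\eta_i|$, eqs.~(\ref{eq:sum}) and~(\ref{eq:wf}) give
\begin{equation}
\sqrt{\GB}\le\sqrt{\RH\GH}+\sqrt{\RN\GI}\le\sqrt{\mathcal R\,(\GH+\GI)}\,.
\end{equation}
The first step is the triangle inequality and the second is the Cauchy-Schwarz inequality.

Both steps can be saturated together. Switch off BRpV in the other two generations, so that $|\bm\eta|=|\eta_i|$ and $\Gamma_{l_il_k}=0$. Then choose the independent parameters $\Omega_i$ and $\eta_i$ so that the two terms in eq.~(\ref{eq:sum}) have the same sign and $\GH/\GI=\RH/\RN$. We conclude that, for each generation and CP state,\footnote{For complex $\eta_i$ the two CP states can mix. With either $\Omega_i$ or $\eta_i$ set to zero, $\tilde\nu^R$ and $\tilde\nu^I$ do not interfere in $\GB$, $\GH$ or $\GI$. The same two steps therefore bound any superposition of them, with the larger of the two values of $\RH$.}
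\begin{equation}
\boxed{\;\max_{\epsilon_j,\,v_j}\ \frac{\GB}{\GH+\GI+\sum_{k\ne i}\Gamma_{l_il_k}}=\mathcal R\,,\qquad
{\rm BR}(\tilde\nu_i\to b\bar b)\le\frac{\mathcal R}{1+\mathcal R}\,.\;}
\label{eq:main}
\end{equation}
\textbf{The non-conventional modes exceed $b\bar b$ for all values of the BRpV parameters if and only if $\mathcal R<1$. In that case they do so for all three generations in every fit to neutrino data.} Such fits exist by section~\ref{sec:nu}. The bound itself uses no information on the neutrino mass loops.

We now exhibit a large region with $\mathcal R<1$. In the couplings we use $m_b=3$~GeV and $m_t=150$~GeV, which is conservative for running masses, and in the phase space $m_t=173$~GeV. Suppose that
\begin{equation}
t_\beta\ge2\,,\qquad 300~{\rm GeV}\le m\le|\mu|\,,\qquad
K\ge\frac{\mu^2}{c_\beta^2}\max\Big(1,\frac{|M_{\rm eff}|}{1.5~{\rm TeV}}\Big)\,.
\label{eq:region}
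\end{equation}
For large $t_\beta$ and $|M_{\rm eff}|\le1.5$~TeV the last condition is $m_A\gtrsim|\mu|t_\beta$. It gives $\RN<0.44$ directly.

In this region $m_A^2s_\beta^2\ge7m^2$. Solving eq.~(\ref{eq:D}) for $\Delta$ at its zero $m^2=m_h^2$ then gives $0<\Delta<1.7\times10^4~{\rm GeV}^2$, so that $m^2>\Delta+X$. Equations~(\ref{eq:N}) and~(\ref{eq:sum}) imply, for both CP states,
\begin{equation}
0<\rho\le\frac{m_A^2s_\beta^2+\mu^2t_\beta^2+2M_Z^2}{K}\le1+\frac{\mu^2/c_\beta^2+2\mu^2}{K}\le2+2c_\beta^2\le2.4\,.
\end{equation}
For $m\ge400$~GeV the top channel alone gives $\RH\le m_b^2\rho^2/(m_t^2f_t)<0.02$.

Between 300 and 400~GeV we keep only $WW$ and $Zh^0$, for which $f_W>0.65$ and $f_{Zh}>0.32$. The trace of $\bm M^2$ gives $m_H^2-m_A^2=M_Z^2+\Delta-m_h^2$, whence $(m_A^2-m_h^2)/(m_H^2-m_h^2)>0.98$. From eqs.~(\ref{eq:higgs}) and~(\ref{eq:kV}),
\begin{equation*}
\frac{\kappa_V}{\kappa_t^R}\ge\frac{m_h^2}{m^2}\,,\qquad
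\Big|\frac{\kappa_{Zh}}{\kappa_t^I}\Big|\ge0.98\,\frac{m_h^2+X}{m^2-m_h^2}\,.
\end{equation*}
Using $X\ge0.6M_Z^2$ and $m\le400$~GeV, we obtain
\begin{equation}
\RH^R\le\frac{6m_b^2\rho^2m^2}{f_Wm_h^4}<0.32\,,\qquad
\RH^I\le\frac{6m_b^2\rho^2(m^2-m_h^2)^2}{(0.98)^2f_{Zh}\,m^2(m_h^2+X)^2}<0.32\,.
\end{equation}
Thus $\mathcal R<0.76$ throughout the region~(\ref{eq:region}), below as well as above the top threshold. As $m_A\to\infty$ one has $\rho\to1$ and $\RN\to0$. For $m\ge400$~GeV the bound on ${\rm BR}(b\bar b)$ then falls below $0.4\%$.

Neutrino data allow a stronger statement about the heavy pairs alone, and it can hold even if $\RN\gg1$. We work in the flavor-symmetric limit of section~\ref{sec:nu} and assume $m^2>\Delta+X$. Equations~(\ref{eq:kt}) and~(\ref{eq:kb}) give
\begin{equation}
\frac{\GB}{\GH}=\RH\left|\frac{x_i-\omega\eta_i}{x_i+\mu^2\eta_i/K}\right|^2,\qquad
\omega^R=\frac{\mu^2(m^2-\Delta-X)}{N}\,,\quad\omega^I=\frac{\mu^2}{\mu^2+m_A^2c_\beta^2}\,,
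\label{eq:ratio}
\end{equation}
with $0<\omega<1$ for both states. Let $\RH$ now denote the larger of its two values, and suppose $\RH<1$. Then $\GB\ge\GH$ requires $\sqrt{\RH}\,(|x_i|+|\eta_i|)\ge|x_i|-\mu^2|\eta_i|/|K|$, that is,
\begin{equation}
|x_i|\le C|\eta_i|\,,\qquad C=\frac{\sqrt{\RH}+\mu^2/|K|}{1-\sqrt{\RH}}\,.
\label{eq:C}
\end{equation}
If this held for two generations, eqs.~(\ref{eq:T}) and~(\ref{eq:two}) would give $U_{\min}|\bm x|\le C|\bm\eta|\le CT|\bm x|$. Moreover, at $z=0$ every generation has $|x_i|=|U_{i2}||\bm x|>0.44|\bm x|$, while $|\eta_i|\le T|\bm x|$. Therefore
\begin{equation}
\boxed{\;\begin{aligned}
CT<U_{\min}:&\quad\GH>\GB\ \text{for at least two generations, in every fit;}\\
CT<0.44:&\quad\GH>\GB\ \text{for all three generations, in the fits near }z=0\,.
\end{aligned}\;}
\label{eq:second}
\end{equation}
\textbf{When $CT<U_{\min}$ and BRpV is the only source of neutrino masses, $b\bar b$ can dominate for at most one generation.}

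\begin{table}[t]
\centering
\small
\begin{tabular}{c|cc|ccccccc}
Point&$t_\beta$&$m_A$ [TeV]&$K$ [TeV$^2$]&$\rho^R$&$\rho^I$&$\RH$&$\RN$&$C$&$T_0$\\\hline
A&5&5&23.3&1.51&1.56&$<0.0025$&0.13&$<0.08$&$<0.21$\\
B&10&2.5&5.45&9.30&10.1&$<0.093$&36&$<0.57$&$<0.19$
\end{tabular}
\caption{\it Two examples with $m=500$~GeV, $\mu=700$~GeV, $M_1=M_2=1.5$~TeV, $m_{\tilde b}=5$~TeV and $A_b=0$. The bound on $\RH$ uses only $t\bar t$. The bound on $T_0$ uses eq.~(\ref{eq:loop}) for normal ordering; the sbottom loop adds less than $10^{-4}$ to $|a''/a_0|$. For inverted ordering $T_0<0.09$ at both points.}
\label{tab}
\end{table}

Table~\ref{tab} illustrates both results. At point A, eq.~(\ref{eq:main}) gives ${\rm BR}(b\bar b)<12\%$ for all six states and any BRpV parameters. Point B has $\mathcal R\gg1$, but like A it meets both conditions in eq.~(\ref{eq:second}) at leading order, for either ordering. We have not computed $a'$, which corrects $T_0$ at higher order. The conditions remain satisfied for $|a'/a|<0.5$ at A and $|a'/a|<0.08$ at B, to be compared with a loop factor $g_Z^2/16\pi^2\simeq0.003$.

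For the $z=0$ fit with $T=T_0$, eq.~(\ref{eq:ratio}) gives $\GB/\GH<0.006$ at A and $\GB/\GH<0.21$ at B, for every generation. This fit has $|\bm x|=(m_{\nu_2}/|d|)^{1/2}\sim10^{-4}$, so the expansion in BRpV is accurate. It also has
\begin{equation}
\Big|\frac{\epsilon_i}{v_i}\Big|=\frac{|\mu|}{v_d}\Big|1-\frac{\eta_i}{x_i}\Big|\ge\frac{|\mu|}{v_d}\Big(1-\frac{T}{0.44}\Big)\,,
\end{equation}
which exceeds 7 at A and 16 at B for all $i$. The condition $\epsilon_i\ll v_i$ is therefore not needed for any generation.

Equation~(\ref{eq:ratio}) also explains the findings of~\cite{ARS}. Their reference point has $t_\beta=10$, $\mu=650$~GeV, $m_A=1$~TeV and $m=300$~GeV. There $\rho^R\simeq69$ and $\RH$ is of order ten, so $b\bar b$ exceeds the heavy pairs whenever $|\eta_i|\ll|x_i|$. For $\epsilon_i=0$ one has $\eta_i=x_i$, the $\mu^2$ terms in eq.~(\ref{eq:kb}) cancel, and $\kappa_b/\kappa_t\simeq1$. Their criterion is thus one way to remove the term enhanced by $\mu^2t_\beta^2/m_A^2$, and the data allow it for one flavor. A larger $m_A$ or a smaller $t_\beta$ removes that term for all flavors at once.

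The dominance we have established is over $b\bar b$, the comparison made in~\cite{ARS}. For $\tilde\nu_{1,2}$ the $\tau\bar\tau$ width is $m_\tau^2\GB/(3m_b^2)$ and is suppressed along with it. For $\tilde\nu_3$ the modes $\tau e$, $\tau\mu$ and $\tau\bar\tau$ do not decouple. When $m_A\gg|\mu|$, $m\gg m_h$, $c_\beta^2\ll1$ and $|\bm\eta|\ll|x_3|$, their sum is about $m_\tau^2|\bm x|^2/(3m_t^2c_\beta^4f_t|x_3|^2)$ times $\Gamma_{t\bar t}$. They are subleading at point A and overtake $t\bar t$ at point B.

\section{Conclusions}
\label{sec:concl}

In BRpV all sneutrino decays into heavy SM pairs are governed by one parameter per generation, and the invisible decays by the alignment vector. The $b\bar b$ amplitude is a fixed linear combination of the two. This yields the optimal bound~(\ref{eq:main}). In the region~(\ref{eq:region}) the non-conventional modes exceed $b\bar b$ for all three generations and both CP states, whatever the BRpV parameters, while BRpV alone accounts for the oscillation data. Under the conditions~(\ref{eq:second}) the heavy pairs by themselves must exceed $b\bar b$ for two generations, and can do so for three.

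Observing two or three sneutrino flavors decay in these ways would therefore not exclude BRpV as the sole source of neutrino masses, unless the Higgs and electroweakino spectrum were also known. For spectra with $CT<U_{\min}$ the opposite test applies: two flavors decaying mainly into $b\bar b$ would exclude it.

Our widths are tree-level ones with the leading Higgs mass correction, and we have not recast LHC searches for the example spectra. Such a study would be worthwhile, since at moderate $\tan\beta$ and large $m_A$ a pair of heavy sneutrinos of any flavor typically gives four top quarks.

\begin{thebibliography}{99}
\bibitem{Barbier} R.~Barbier et al., Phys.\ Rept.\ 420 (2005) 1, hep-ph/0406039.
\bibitem{Hirsch} M.~Hirsch, M.~A.~D\'iaz, W.~Porod, J.~C.~Rom\~ao and J.~W.~F.~Valle, Phys.\ Rev.\ D 62 (2000) 113008, hep-ph/0004115.
\bibitem{Diaz} M.~A.~D\'iaz, M.~Hirsch, W.~Porod, J.~C.~Rom\~ao and J.~W.~F.~Valle, Phys.\ Rev.\ D 68 (2003) 013009, hep-ph/0302021.
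\bibitem{Choudhury} A.~Choudhury, S.~Mitra, A.~Mondal and S.~Mondal, JHEP 02 (2024) 004, arXiv:2305.15211; A.~Choudhury and A.~Mondal, arXiv:2606.25936.
\bibitem{deCampos} F.~de Campos et al., hep-ph/9502237.
\bibitem{GH} Y.~Grossman and H.~E.~Haber, Phys.\ Rev.\ D 59 (1999) 093008, hep-ph/9810536.
\bibitem{BEM} S.~Bar-Shalom, G.~Eilam and B.~Mele, hep-ph/0005295 and hep-ph/0106053.
\bibitem{Chun} E.~J.~Chun, D.~W.~Jung, S.~K.~Kang and J.~D.~Park, Phys.\ Rev.\ D 66 (2002) 073003, hep-ph/0206030.
\bibitem{AHP} D.~Aristizabal Sierra, M.~Hirsch and W.~Porod, hep-ph/0409241; see also M.~Hirsch and W.~Porod, Phys.\ Rev.\ D 68 (2003) 115007, hep-ph/0307364.
\bibitem{Ghosh} P.~Ghosh, I.~Lara, D.~E.~L\'opez-Fogliani, C.~Mu\~noz and R.~Ruiz de Austri, arXiv:1707.02471.
\bibitem{ARS} D.~Aristizabal Sierra, D.~Restrepo and S.~Spinner, \emph{LSP sneutrino novel decays}, arXiv:1212.3310.
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ Lett.\ 125 (2020) 051801, arXiv:2002.12223.
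\bibitem{DL} S.~Davidson and M.~Losada, Phys.\ Rev.\ D 65 (2002) 075025, hep-ph/0010325.
\bibitem{GR} Y.~Grossman and S.~Rakshit, Phys.\ Rev.\ D 69 (2004) 093002, hep-ph/0311310.
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B 618 (2001) 171, hep-ph/0103065; for rank two, A.~Ibarra and G.~G.~Ross, Phys.\ Lett.\ B 591 (2004) 285, hep-ph/0312138.
\bibitem{NuFit} I.~Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380.
\end{thebibliography}
\end{document}
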